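\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Nb}{\overline{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Nash adjacencies are topological]{A short proof that Nash adjacencies of surface singularities are topological}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14E18, 14B05, 14J17, 32S25}

\begin{abstract}
Fern\'andez de Bobadilla characterised the adjacencies between exceptional divisors of a normal surface singularity by wedges defined over the base field, and deduced that they depend only on the resolution graph. We give a short proof of both theorems, for arbitrary exceptional divisors and over any algebraically closed field of characteristic $0$. An induction on the order of a Jacobian minor produces algebraic or convergent wedges with prescribed special arc. It replaces Reguera's Curve Selection Lemma, the specialisation of wedges and nested approximation. Wedges are then moved by writing down new holomorphic charts on their source.
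\end{abstract}

\maketitle

\section{Introduction}

Let $(X,O)$ be a normal surface singularity and $\pi:\tilde X\to X$ a resolution, with reduced exceptional divisor $E=\bigcup_iE_i$. Let $N_i$ be the set of arcs whose lifting meets $E_i$. Let $\dot N_i$ be the subset of those whose lifting does so transversely, at a smooth point of $E$. One says that $E_u$ is {\em adjacent} to $E_v$ if $N_v$ lies in the Zariski closure $\Nb_u$. Nash~\cite{Na} asked whether $\Nb_v$ is an irreducible component of the space of arcs through $O$ whenever $E_v$ is essential, that is, appears on the minimal resolution. The generalised Nash problem asks for the list of all adjacencies.

M.~Lejeune-Jalabert~\cite{Le} proposed to detect adjacencies by {\em wedges}, which are one-parameter families of arcs. The obstacle is that arc spaces are not Noetherian, so a specialisation has no obvious reason to be realised by a curve. A.~Reguera~\cite{Re} obtained wedges over large extensions of the base field, and these were specialised to the base field in~\cite{LR}. On this basis J.~Fern\'andez de Bobadilla~\cite{Fe} showed that a single wedge over the base field characterises an adjacency, and that adjacency is a topological property. We prove his theorems in the following form.

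\medskip
\textbf{Theorem A.}
{\em Let $(X,O)$ be a normal surface singularity over an algebraically closed field $\KK$ of characteristic $0$. Let $E_u\neq E_v$ be components of the exceptional divisor of a resolution, and $\calZ$ a proper closed subset of $\Nb_u$. The following are equivalent:
\begin{enumerate}
\item The component $E_u$ is adjacent to $E_v$.
\item Some arc of $\dot N_v$ belongs to $\Nb_u$.
\item Some $\KK$-wedge has special arc in $\dot N_v$ and generic arc in $N_u$.
\item Every $\KK$-arc $\gamma\in\dot N_v$ is the special arc of a $\KK$-wedge with generic arc in $\dot N_u\setminus\calZ$. The wedge can be chosen algebraic if $\gamma$ is algebraic and, for $\KK=\CC$, convergent if $\gamma$ is convergent.
\end{enumerate}}

\medskip
\textbf{Theorem B.}
{\em The adjacencies between the exceptional components of a good resolution are determined by its weighted dual graph. For a complex singularity, the adjacencies on the minimal good resolution are determined by the oriented homeomorphism type of the link.}

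\medskip
\textbf{Corollary C.}
{\em Let $E_v$ be essential and let $\gamma$ be any $\KK$-arc in $\dot N_v$. Then $E_v$ is in the image of the Nash map if and only if no $\KK$-wedge with special arc $\gamma$ has generic arc in some $N_u$ with $u\neq v$. This is the case if all $\KK$-wedges with special arc $\gamma$ lift to $\tilde X$.}
\medskip

These statements contain Theorems~A, C,~D and Corollary~B of~\cite{Fe}. Indeed, each wedge condition in Theorem~A of~\cite{Fe} follows from~(4) and implies~(3). The hypotheses made there, that $\KK$ is uncountable and that the divisors are essential, are not needed. The reformulation by finite morphisms given in Section~7 of~\cite{Fe} is recovered in Proposition~\ref{finite}.

Nash's question for surfaces was answered affirmatively by Fern\'andez de Bobadilla and M.~Pe Pereira~\cite{FP1}, using~\cite{Fe}. T.~de Fernex and R.~Docampo~\cite{dFD} gave an algebraic proof, which also solves the lifting problem for wedges over the base field (see~\cite{dFW}). Thus for essential $E_v$ the conditions of Theorem~A are known to fail. Both proofs depend on Reguera's lemma and on specialisation, and they do not decide the adjacencies to non-essential divisors, which Theorem~B also covers. The argument of~\cite{Fe} was adapted to divisors over a smooth point in~\cite{FPP}; see also Section~8 of~\cite{FP3}. We use none of these results.

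The proof has two steps.
\begin{itemize}
\item In Section~\ref{exis} we construct wedges through a given arc of $\Nb_u$. We use a variant of the finite-dimensional model from Drinfeld's proof~\cite{Dr} of the Grinberg--Kazhdan theorem~\cite{GK}, and Tougeron's form of Newton's method~\cite{To}. The idea of deriving curve selection from this model appears in~\cite{FP2} and~\cite{Ng}, and the latter states a formal curve selection lemma at non-degenerate $\KK$-arcs. The argument in~\cite{Ng} relies on embedding a non-Noetherian local ring into its completion. Our main contribution is the induction in Lemma~\ref{key}, which needs no such embedding. The wedges come out defined over $\KK$, algebraic or convergent, and avoiding $\calZ$, so this one step does the work of Sections~3 and~4 of~\cite{Fe} and of the theorems quoted there.
\item In Section~\ref{mw} we move wedges. The idea is that of~\cite{Fe}, also used in~\cite{FPP}: compose with a diffeomorphism of resolutions which is holomorphic near finitely many points, and change the complex structure of the source. We do this with explicit charts on the blown-up wedge. No compactification, Stein factorisation or Grauert--Remmert extension is required. Nor do we have to keep track of genericity conditions, since the first step restores them.
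\end{itemize}
Section~\ref{principal} combines the two steps into a single statement, from which the results above follow.

\section{Terminology}

The field $\KK$ is algebraically closed of characteristic $0$. We take $X\subset\AAA^n$ to be a normal irreducible affine surface, smooth outside $O$, and $\pi$ to be an isomorphism over $X\setminus\{O\}$. Complex analytic normal surface singularities are algebraisable~\cite{Ar}, so they are included. A resolution is {\em good} if $E$ has smooth components and normal crossings. Its dual graph is weighted by the genera and self-intersections of the $E_i$.

For a field $L\supset\KK$, an {\em $L$-arc} is an element of $X(L[[t]])\subset L[[t]]^n$. It is an $L$-point of the arc space $X_\infty$, which is an affine scheme. We say that a field-valued point belongs to a subset of a scheme when its image does. A {\em cylinder} is the set of arcs whose class modulo $t^m$ belongs to a given constructible subset of $\AAA^{nm}$, for some $m\geq1$.

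Non-constant arcs through $O$ have a unique lifting to $\tilde X$, and the sets $N_i$ and $\dot N_i$ consist of such arcs. As $\tilde X$ is smooth, its arcs centred on $E_i$ form an irreducible set. Hence $\Nb_i$ is irreducible (see~\cite{IK}). Its generic point $\xi_i$ lifts to a transverse arc through the generic point of $E_i$, and it does not change if we blow up $\tilde X$.

A {\em $\KK$-wedge} is an element $\alpha\in X(\KK[[t,s]])$ with $\alpha(0,s)=O$. Its {\em special arc} is $\alpha(t,0)$, and its {\em generic arc} is $\alpha$ regarded as a $\KK((s))$-arc. A wedge defines a morphism $\Spec\KK[[s]]\to X_\infty$, so the special arc lies in the closure of the generic one. Arcs and wedges are called algebraic or convergent when their coordinate series are. Over $\CC$ algebraic series converge.

\begin{definition}
Let $u\neq v$. A wedge realises an adjacency from $E_u$ to $E_v$ if its special arc is in $\dot N_v$ and its generic arc is in $N_u$.
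\end{definition}

Such a wedge does not lift to $\tilde X$, since a lifting would send all of $\{t=0\}$, origin included, into $E_u$.

\begin{lema}
\label{cyl}
\begin{enumerate}
\item If $\calZ\subsetneq\Nb_u$ is closed, there is a cylinder $C$ with $\xi_u\in C\subset\dot N_u\setminus\calZ$.
\item A cylinder which meets $\dot N_v$ contains an algebraic $\KK$-arc of $\dot N_v$. In particular these arcs are dense in $\Nb_v$.
\end{enumerate}
\end{lema}
\begin{proof}
(1) Choose an affine open set $U\subset\tilde X$ such that $U\cap E=U\cap E_u$ is non-empty, smooth and has a reduced equation. Write $\KK[U]=\KK[X][f_1/f_0,\dots,f_k/f_0]$, with $f_j\in\KK[X]\setminus\{0\}$ and $f_1/f_0$ equal to that equation. Choose a regular function $H$ on $X_\infty$ vanishing on $\calZ$ but not at $\xi_u$. The conditions
\[H(\gamma)\neq0,\qquad\ord_tf_j(\gamma)=\ord_{E_u}f_j\quad(0\leq j\leq k)\]
define a cylinder containing $\xi_u$. An arc satisfying them lifts to $U$, and $f_1/f_0$ has order $1$ along it.

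(2) The liftings of the arcs of $\dot N_v$ in the cylinder form the preimage of a non-empty constructible subset of a jet scheme of $\tilde X$. Take a $\KK$-point of this subset and extend it to an arc which is polynomial in \'etale coordinates on $\tilde X$. Density follows because the principal open subsets of $X_\infty$ are cylinders.
\end{proof}

\section{Existence of wedges with prescribed special arc}
\label{exis}

This section is devoted to the following curve selection statement.

\begin{prop}
\label{selection}
Let $\calZ\subsetneq\Nb_u$ be closed and let $\gamma_0\in\Nb_u$ be a non-constant arc, over any field. There is a cylinder $D$ containing $\gamma_0$ such that every $\KK$-arc $\gamma\in D$ is the special arc of a $\KK$-wedge with generic arc in $\dot N_u\setminus\calZ$. The wedge can be chosen algebraic, or convergent, if $\gamma$ is so.
\end{prop}

Fix a cylinder $C$ as in Lemma~\ref{cyl}~(1), defined modulo $t^m$ by a constructible set $C_m\subset\AAA^{nm}$. Put $r=n-2$. The generic point of $\gamma_0$ maps to a smooth point of $X$. So, after renumbering the coordinates, there are polynomials $F=(F_1,\dots,F_r)$ vanishing on $X$ such that
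\[\delta:=\det(\partial F_i/\partial x_j)_{1\leq i,j\leq r}\]
satisfies $\delta(\gamma_0)\neq0$.

\subsection{Finite-dimensional models}
For $e\geq0$ let $M_e$ be the scheme whose points with values in a $\KK$-algebra $R$ are the pairs $(q,b)$, with $q\in R[t]$ monic of degree $e$ and $b\in R[t]^n$ taken modulo $t^mq^2$, such that
\begin{equation}
\label{model}
\delta(b)\equiv0\pmod q,\qquad F(b)\equiv0\pmod{t^mq^2}.
\end{equation}
By Euclidean division it is a closed subscheme of $\AAA^{e+n(m+2e)}$. Let $M_e^C$ be the constructible subset where $b$ modulo $t^m$ belongs to $C_m$, and let $T_e$ be its closure. The formation of closures commutes with extension of the base field, because the projection from a base change over a field is an open map \cite[Tag~0383]{St}.

We recall Weierstrass division for a ring $R$ which is separated and complete with respect to an ideal $I$. Let $f=f_0+t^ef_1$, with $f_0\in IR[t]$ and $f_1$ a unit of $R[[t]]$. Then the map
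\[R[[t]]\oplus R[t]_{<e}\to R[[t]],\qquad(g,\rho)\mapsto gf+\rho,\]
is bijective. Indeed this is clear for $f_0=0$, and modulo each power of $I$ the term $gf_0$ is a nilpotent perturbation. Dividing $t^e$ by $f$ shows that $f$ is a unit times a monic polynomial congruent to $t^e$ modulo $I$. Also $R[[t]]/(Q)=R[t]/(Q)$ for every monic $Q$ congruent to a power of $t$ modulo $I$.

\begin{lema}
\label{key}
If $\gamma\in\Nb_u$ is an arc over any field and $\ord_t\delta(\gamma)=e<\infty$, then $(t^e,\gamma)\in T_e$.
\end{lema}
\begin{proof}
We use induction on $e$. Let $A$ be the local ring at $\gamma$ of the integral scheme $\Nb_u$, and $a\in X(A[[t]])$ the universal arc. The coefficients of $1,t,\dots,t^{e-1}$ in $\delta(a)$ generate a proper ideal $I\subset A$, and the coefficient of $t^e$ is a unit.

Suppose that $I=0$, as happens when $e=0$. Then $(t^e,a)$ is a morphism $\Spec A\to M_e$. It sends the generic point into $M_e^C$, because $\xi_u\in C$. Hence it sends the closed point into $T_e$, as required.

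Suppose that $I\neq0$, and let $\hat A$ be the $I$-adic completion of $A$. Since $I$ is finitely generated, $\hat A$ is $I\hat A$-adically complete and $\hat A/I^k\hat A=A/I^k$ for all $k$ \cite[Tag~05GG]{St}. In particular $\hat A$ is local, with the same residue field as $A$. As $A$ is a domain, Nakayama's Lemma gives $I^k\neq I^{k+1}$ for all $k$. So the finitely generated ideal $I\hat A$ is not nilpotent, and some prime $\mathfrak p\subset\hat A$ does not contain it.

In $\hat A[[t]]$ write $\delta(a)$ as a unit times a monic polynomial $q\equiv t^e$ modulo $I\hat A$, and let $b$ be the remainder of $a$ on division by $t^mq^2$. Then $(q,b)$ is a morphism $\Spec\hat A\to M_e$ sending the closed point to $(t^e,\gamma)$. It is enough to show that it sends $\mathfrak p$ into $T_e$.

Let $L$ be the residue field of $\mathfrak p$, and denote images over $L$ by a bar. The $L$-arc $\bar a$ belongs to $\Nb_u$, and $d:=\ord_t\delta(\bar a)$ is smaller than $e$ by the choice of $\mathfrak p$. We have
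\[\bar q=t^dp\quad\text{with }p(0)\neq0,\qquad\bar b\equiv\bar a\pmod{t^{m+2d}}.\]
By induction $(t^d,\bar b)\in T_d$.

Let $U\subset M_d\otimes L$ be the open set of pairs $(q',b')$ with $q'$ coprime to $p$. It contains $(t^d,\bar b)$. On $U$ the polynomials $t^mq'^2$ and $p^2$ generate the unit ideal, so the Chinese Remainder Theorem defines a morphism
\[\phi:U\to M_e,\qquad(q',b')\mapsto(q'p,b''),\]
\[b''\equiv b'\pmod{t^mq'^2},\qquad b''\equiv\bar b\pmod{p^2}.\]
The conditions~(\ref{model}) hold for $(q'p,b'')$ because $p$ divides $\delta(\bar b)$ and $p^2$ divides $F(\bar b)$. Now $\phi$ does not change the class of $b'$ modulo $t^m$. Therefore it maps $U\cap(M_d^C\otimes L)$ into $M_e^C$, and $U\cap(T_d\otimes L)$ into $T_e$. We conclude that $(\bar q,\bar b)=\phi(t^d,\bar b)\in T_e$.
\end{proof}

\subsection{From curves in the model to wedges}

\begin{proof}[Proof of Proposition~\ref{selection}]
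Put $e=\ord_t\delta(\gamma_0)$ and
\[D:=\{\gamma\in X_\infty:\ \ord_t\delta(\gamma)=e,\ (t^e,\gamma)\in T_e\}.\]
This is a cylinder, and it contains $\gamma_0$ by Lemma~\ref{key}.

Let $\gamma\in D$ be a $\KK$-arc. By ordinary curve selection in the finite type scheme $M_e$, there is a morphism from a smooth curve to $M_e$ sending a closed point to $(t^e,\gamma)$ and the generic point into $M_e^C$. Expand it in a local parameter $s$. We obtain polynomials $q$ and $b$ in $t$ satisfying~(\ref{model}), whose coefficients are algebraic series in $s$, with
\[q(t,0)=t^e,\qquad\gamma(t)=b(t,0)+t^{m+2e}c(t)\]
for some $c\in\KK[[t]]^n$.

Let $R$ be the ring of formal, algebraic or convergent series in $t,s$, according to the nature of $\gamma$. It is a Henselian local ring containing the entries of $c$. Set $a:=b+t^mq^2c$, so that $a(t,0)=\gamma$. By~(\ref{model}),
\[\delta(a)=q\mu,\qquad F(a)=t^mq^2\varepsilon,\qquad\text{with }\mu\in R,\ \varepsilon\in R^r.\]
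Putting $s=0$ shows that $\mu$ is a unit and that $\varepsilon(t,0)=0$. Cramer's rule gives an $n\times r$ matrix $J$ over $R$ with $dF(a)\,J=q\cdot\mathrm{Id}$. For a column $z$ of $r$ unknowns, Taylor's formula reads
\[F(a+t^mqJz)=t^mq^2\bigl(\varepsilon+z+\Theta(z)\bigr),\]
where $\Theta$ is a vector of polynomials over $R$ with no terms of degree less than $2$. By Hensel's Lemma the equation $\varepsilon+z+\Theta(z)=0$ has a solution with entries in the maximal ideal of $R$. By uniqueness of the solution modulo $s$, we have $z(t,0)=0$.

Thus $\alpha:=a+t^mqJz$ satisfies $F(\alpha)=0$ and $\alpha(t,0)=\gamma$. Since $\delta(\gamma)\neq0$, the scheme $\{F=0\}$ is a smooth surface at the image of the generic point of $\gamma$. So $X$ is its only irreducible component containing $\gamma$. As $R$ is a domain, $\alpha$ takes values in $X$. Finally $\alpha\equiv b$ modulo $t^m$, so the generic arc of $\alpha$ belongs to $C\subset\dot N_u\setminus\calZ$. In particular $\alpha(0,s)=O$.
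\end{proof}

\section{Moving convergent wedges}
\label{mw}

Here $\KK=\CC$. Let $\pi:\tilde X\to X$ and $\pi':\tilde X'\to X'$ be good resolutions of two singularities, with a fixed isomorphism of their weighted dual graphs. We write $E_i'$, $N_i'$, $\dot N_i'$ for the objects corresponding to $E_i$, $N_i$, $\dot N_i$.

\begin{prop}
\label{moving}
If a convergent wedge in $X$ realises an adjacency from $E_u$ to $E_v$, then every convergent arc $\gamma'\in\dot N_v'$ belongs to $\Nb{}'_u$.
\end{prop}

We need two lemmas. The first is the plumbing construction, in the form used in~\cite{Fe}.

\begin{lema}
\label{plumbing}
Let $S\subset E$ be finite, and let $\gamma\in\dot N_v$ and $\gamma'\in\dot N_v'$ be convergent arcs with liftings $\tilde\gamma$ and $\tilde\gamma'$. There is an orientation preserving diffeomorphism $h$ between neighbourhoods of $E$ and $E'$ which is holomorphic near $S$, maps each $E_i$ onto $E_i'$, and satisfies $h\circ\tilde\gamma=\tilde\gamma'$.
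\end{lema}
\begin{proof}
Add $\tilde\gamma(0)$ and the nodes of $E$ to $S$. Choose an injection $p\mapsto p'$ of $S$ into $E'$ which respects the correspondence of components and of nodes, and sends $\tilde\gamma(0)$ to $\tilde\gamma'(0)$. Choose holomorphic coordinates at each $p$ and $p'$ in which corresponding branches of $E$ and $E'$ are the same axes, and in which $\tilde\gamma$ and $\tilde\gamma'$ both read $t\mapsto(t,0)$. They define germs of biholomorphisms $h_p:(\tilde X,p)\to(\tilde X',p')$.

Since $E_i$ and $E_i'$ have the same genus, there is an orientation preserving diffeomorphism $E_i\to E_i'$ equal to $h_p$ near each $p\in S\cap E_i$. Since their normal bundles have the same degree, it is covered by a smooth isomorphism of these complex line bundles. Multiplying by the exponential of a smooth function, we make this isomorphism agree near each $p$ with the one induced by $h_p$.

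Take tubular neighbourhoods of $E_i$ and $E_i'$ given by Riemannian metrics which are Euclidean in the chosen coordinates near the points $p$ and $p'$. The bundle isomorphism becomes a diffeomorphism $h_i$ between neighbourhoods of $E_i$ and $E_i'$, equal to $h_p$ near each $p\in S\cap E_i$. The $h_i$ agree near the nodes, so they glue to a local diffeomorphism near $E$. It is injective on the compact set $E$, hence on a neighbourhood of it.
\end{proof}

\begin{lema}
\label{charts}
Let $W$ be a connected smooth complex surface, $g:W\to\tilde X$ a holomorphic map with $g(W)\not\subset E$, and $G\subset g^{-1}(E)$ a compact curve. There is a finite set $S_0\subset E$ with the following property. If $h$ is given by Lemma~\ref{plumbing} for some $S\supset S_0$, then a neighbourhood of $G$ carries a new complex structure $W'$ such that:
\begin{enumerate}[(i)]
\item it coincides with the old one near $G\cap g^{-1}(S)$, a set which contains the singular points of $G$;
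\item the map $h\circ g:W'\to\tilde X'$ is holomorphic;
\item $G$ is a complex curve in $W'$, with the same singular points, the same components and the same intersection matrix.
\end{enumerate}
\end{lema}
\begin{proof}
Call $P\in G$ ordinary if the reduced curve $g^{-1}(E)$ is smooth at $P$, the curve $E$ is smooth at $g(P)$, and $g|_G$ is an immersion at $P$. On a component of $G$ which $g$ does not contract, all but finitely many points are ordinary. So the non-ordinary points have a finite image $S_0$.

Over an open neighbourhood of $S$ on which $h$ is holomorphic we keep the old charts. Any remaining point $P\in G$ is ordinary. Take coordinates $(x,y)$ at $g(P)$ with $E=\{x=0\}$. Then $x\circ g=z^k$ for some $k\geq1$ and some reduced equation $z$ of $G$. Together with $w=y\circ g$, the function $z$ gives coordinates at $P$ in which
\[g(z,w)=(z^k,w).\]
Let $\Delta$ be a small bidisc centred at $h(g(P))$, with coordinates $(x',y')$ such that $E'=\{x'=0\}$. Let $\Omega$ be its preimage in the chart $(z,w)$. The map $h\circ g:\Omega\to\Delta$ is open and proper, and $P$ is the only point over the centre, so $\Omega$ is connected. Hence $\Omega\setminus G$ is a connected $k$-sheeted covering of $\Delta\setminus E'$, necessarily the one defined by $\sqrt[k]{x'}$. Over $E'$ the map is injective. Therefore there are continuous functions $z',w'$ on $\Omega$ with
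\[z'^k=x'\circ h\circ g,\qquad w'=y'\circ h\circ g,\]
which map $\Omega$ homeomorphically onto a bidisc. We take $(z',w')$ as a new chart.

The map $h\circ g$ is holomorphic in all the charts we have chosen. A continuous function with a holomorphic power is holomorphic, by Riemann's extension theorem. So $z'$ and $w'$ are holomorphic in every other chosen chart, and the charts are compatible. This proves (i) and (ii).

In the new charts $G=\{z'=0\}$. On $\Omega\setminus G$ the map $h\circ g$ is a local homeomorphism which preserves orientation for both structures. Thus $W$ and $W'$ have the same orientation. Intersection numbers depend only on the oriented topological manifold, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{moving}]
Let $\alpha:B\to X$ represent the wedge on a small ball $B\subset\CC^2$, and let $\gamma$ be its special arc. Choose a non-trivial composition $\sigma:W\to B$ of point blow-ups over the origin such that $g:=\pi^{-1}\circ\alpha\circ\sigma$ is holomorphic. Let $G=\bigcup_jG_j$ be $\sigma^{-1}(0)$. Let $\Lambda$ be the strict transform of $\{t=0\}$, and $\varphi$ the lifting to $W$ of the arc $t\mapsto(t,0)$. Then $g(\Lambda)\subset E_u$ and $g\circ\varphi=\tilde\gamma$.

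Apply the two lemmas with $S=S_0\cup g(\Lambda\cap G)\cup\{\tilde\gamma(0)\}$. By~(i), the germs of $\Lambda$ and $\varphi$ along $G$ remain holomorphic in $W'$. By (i) and~(iii), $G$ is again a normal crossings tree of smooth rational curves, with the same self-intersections. Castelnuovo's criterion says that a smooth rational curve of self-intersection $-1$ in a smooth complex surface can be blown down to a smooth point \cite[III.4]{BHPV}. So we may blow down the $G_j$ in $W'$ in the same order as in $W$. We obtain a map $\sigma':W'\to B'$ contracting $G$ to a smooth point.

Let $\tau$ be a reduced equation of the branch $\sigma'(\Lambda)$. The divisors of $t\circ\sigma$ on $W$ and of $\tau\circ\sigma'$ on $W'$ both have the form $\Lambda+\sum n_jG_j$, and both have intersection number $0$ with every $G_j$. The intersection matrix of $G$ is invertible, so the two divisors coincide. The two complex structures agree near $\varphi(0)$, and hence
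\[\ord(\tau\circ\sigma'\circ\varphi)=\ord(t\circ\sigma\circ\varphi)=1.\]
It follows that $B'$ has local coordinates $(t,s)$ in which $\sigma'(\Lambda)=\{t=0\}$ and $\sigma'(\varphi(t))=(t,0)$.

The holomorphic map $\pi'\circ h\circ g$ is constant on $G$, so it descends to a holomorphic map $\alpha':B'\to X'$. We have $\alpha'(t,0)=\pi'(h(\tilde\gamma(t)))=\gamma'(t)$. Since $h(g(\Lambda))\subset E_u'$, the arcs $\alpha'(\cdot,s)$ belong to $N_u'$ for small $s\neq0$. Their coefficients tend to those of $\gamma'$, so $\gamma'\in\Nb{}'_u$.
\end{proof}

\section{On adjacencies and wedges}
\label{principal}

The results of the introduction are consequences of the next theorem.

\begin{theo}
\label{main}
Let $(X,O)$ and $(X',O')$ be normal surface singularities over algebraically closed fields of characteristic $0$, possibly different. Suppose given good resolutions of them and an isomorphism of their weighted dual graphs. If $\dot N_v$ meets $\Nb_u$, then $N_v'\subset\Nb{}'_u$.
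\end{theo}
\begin{proof}
An extension of algebraically closed base fields induces an open surjection of arc spaces. Under it the sets $N_i$, $\dot N_i$, and therefore $\Nb_i$, are replaced by their preimages. So the hypothesis, the conclusion and the graphs are unaffected by such extensions. Each singularity, with its resolution and exceptional components, is defined over an algebraically closed field of finite transcendence degree over $\QQ$, and that field embeds in $\CC$. Hence we may assume that both base fields are $\CC$. We may also assume $u\neq v$.

Apply Proposition~\ref{selection} to an arc $\gamma_0\in\dot N_v\cap\Nb_u$. By Lemma~\ref{cyl}~(2) the cylinder $D$ contains a convergent arc of $\dot N_v$. So a convergent wedge realises an adjacency from $E_u$ to $E_v$. By Proposition~\ref{moving} all convergent arcs of $\dot N_v'$ lie in $\Nb{}'_u$, and by Lemma~\ref{cyl}~(2) they are dense in $\Nb{}'_v$.
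\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition~\ref{selection} with $\gamma_0=\gamma$ shows that (1) implies~(4). Clearly (4) implies (3) and (3) implies (2). Assume~(2). Blowing up points over the singular locus of $E$ preserves (2) and does not change $\Nb_u$ or $\Nb_v$, so we may suppose that the resolution is good. Then Theorem~\ref{main} with $X'=X$ gives~(1).
\end{proof}

\begin{proof}[Proof of Theorem B]
If $N_v\subset\Nb_u$ then $\dot N_v$ meets $\Nb_u$, so $N_v'\subset\Nb{}'_u$ by Theorem~\ref{main}. The converse holds by symmetry. For the second assertion we use Neumann's theorem~\cite{Ne}: the oriented homeomorphism type of the link determines the weighted dual graph of the minimal good resolution.
\end{proof}

\begin{proof}[Proof of Corollary C]
The component $E_v$ is in the image of the Nash map exactly when $\Nb_v$ is an irreducible component of $\bigcup_i\Nb_i$, that is, when no other $E_u$ is adjacent to it. Apply Theorem~A, and recall that a wedge realising an adjacency does not lift.
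\end{proof}

\subsection{Finite morphisms}
Finite morphisms played no role above. For completeness we recover the conditions of~\cite{Fe} which involve them. Let $\psi:(Z,Q)\to(X,O)$ be a finite morphism of normal surface germs. The definition in Section~5 of~\cite{Fe} amounts to the following: $\psi$ {\em realises an adjacency} from $E_u$ to $E_v$ if, for some resolution $\rho:V\to Z$ and some formal coordinates $(t,s)$ at a point $P\in\rho^{-1}(Q)$, the map $\psi\circ\rho$ is a wedge realising it. Conditions on the special and generic arcs refer to this wedge. The existence of such a $\psi$ implies condition~(3) of Theorem~A. Conversely:

\begin{prop}
\label{finite}
Suppose that $E_u$ is adjacent to $E_v$, with $u\neq v$.
\begin{enumerate}
\item For every closed $\calZ\subsetneq\Nb_u$, a finite algebraic morphism realises the adjacency with algebraic special arc and with generic arc in $\dot N_u\setminus\calZ$.
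\item Let $\KK=\CC$ and let $\pi$ be good, as in Section~5 of~\cite{Fe}. For every convergent $\gamma'\in\dot N_v$, a finite analytic morphism realises the adjacency with special arc $\gamma'$ and generic arc in $\dot N_u$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Theorem~A gives an algebraic wedge with these properties. It is the germ, at a point $P$, of a morphism $f:V\to X$ from a smooth irreducible surface. After compactifying and resolving we may assume $f$ proper. It is dominant, since otherwise the wedge would factor through the normalisation of a curve and would lift to $\tilde X$. The Stein factorisation $f=\psi\circ\rho$ gives the morphism, with $Q=\rho(P)$.

(2) Let $\sigma:W\to V$ be a composition of point blow-ups, including that of $P$, which makes $g=\pi^{-1}\circ f\circ\sigma$ a morphism. Repeat the proof of Proposition~\ref{moving} with $X'=X$, but apply Lemma~\ref{charts} to the larger curve $G=(\rho\circ\sigma)^{-1}(Q)$. Blowing down $\sigma^{-1}(P)$ in $W'$ gives a smooth surface $V'$ carrying the wedge $\alpha'$, with special arc $\gamma'$. Its generic arc is in $\dot N_u$, because near $\Lambda\cap\sigma^{-1}(P)$ we have only composed $g$ with a biholomorphism preserving $E$.

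The curve $G$ is connected, and its intersection matrix in $W'$ is still negative definite. By Grauert's criterion \cite[III.2]{BHPV} it contracts to a normal germ $(Z',Q')$, of which $V'$ is a resolution. The map $\pi\circ h\circ g$ descends to $(Z',Q')$. The resulting germ is finite because $G$ is a connected component of $g^{-1}(E)$.
\end{proof}

\end{document}
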